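\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Causal State Reconstruction: The Cost of a Single Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite unifilar sources, also known as $\epsilon$-machines or probabilistic deterministic automata, are hidden Markov models whose state is updated deterministically by the emitted symbols. When the source can be restarted, it can be learned in time polynomial in its size and in $1/\mu$, where $\mu$ measures the separation between states. We study the open problem of efficient reconstruction from a single trajectory. If learning parity with noise is hard, there is no polynomial-time algorithm, even for binary sources in which any two states are separated by their next-symbol probabilities: such sources can be computationally indistinguishable from a fair coin. For methods based on block statistics, an exponential lower bound holds unconditionally. Conversely, we give an algorithm that recovers the graph exactly, in time exponential in $\mu^{-2}$ and quasi-polynomial in the other parameters. It requires neither a synchronizing word nor aperiodicity, and it yields one estimator that is strongly consistent for all finite $\epsilon$-machines.
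\end{abstract}

\noindent\emph{Keywords:} $\epsilon$-machines, probabilistic deterministic automata, state merging, learning parity with noise, statistical queries, deviation inequalities.

\section{Introduction}

A unifilar source is a finite automaton that draws each symbol from a distribution attached to its current state, and then moves to a state determined by that symbol. These models include finite-order Markov chains, and they can also retain information about the arbitrarily distant past. They appear as finite-state sources in information theory \cite{WF}, as $\epsilon$-machines in statistical physics \cite{CY}, where their states are called \emph{causal states}, and as probabilistic deterministic finite automata in learning theory \cite{RST,CT}.

The theory of their estimation depends on how the data are collected. In the first setting, one observes independent words, all generated from the same initial state. Here the computational question is well understood. Kearns et al.\ \cite{KMR} showed that the general problem is at least as hard as learning parity with noise (LPN). Their automata contain states that can be told apart only by words of exponentially small probability. Suppose instead that any two states give probabilities differing by at least $\mu$ to some word. Then state merging learns the source in time polynomial in $1/\mu$ and the natural size parameters, as proved by Ron, Singer and Tishby \cite{RST} for acyclic automata and by Clark and Thollard \cite{CT} in general; see also \cite{BCG}.

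In the second setting, which is the usual one for time series, one observes a single trajectory. Identification in the limit goes back to Rudich \cite{Ru}, and Weinberger and Feder \cite{WF} proved the strong consistency of a penalized search over all graphs for aperiodic sources. The guarantees for the faster algorithms CSSR \cite{SS} and GenESeSS \cite{CL} require additional structure, such as a word that reveals the state with certainty. Recently, Wieczy\'nski \cite{Wi} proved that a minimum-distance estimator is strongly consistent on each class defined by a bound on the number of states and by lower bounds on the stationary probabilities, the positive transition probabilities and the separation between states. He left three problems open: to find a computationally practical algorithm with these guarantees, to dispense with prescribed class bounds, and to obtain convergence rates.

One might expect separation to give a polynomial algorithm here too. An observer who knows the machine identifies its state exponentially fast \cite{TC,Wi}, and in active learning of deterministic automata, restarts can be replaced by homing sequences at polynomial cost \cite{RS}. Our main result is that this expectation is false under the LPN assumption. We construct binary machines with at most $N^3$ states whose next-symbol probabilities lie in $[1/3,2/3]$ and differ pairwise by at least $N^{-8}/2$. Every state and edge is visited in polynomial time. Nevertheless, distinguishing their output from fair coin tosses is as hard as LPN in dimension about $N$. This excludes efficient reconstruction, improper learning and prediction. An unconditional exponential bound holds for methods that use only approximate block statistics.

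In the other direction, we reconstruct the graph in time quasi-polynomial in all parameters other than $\mu$, and we estimate the transition probabilities at the parametric rate. Letting the parameters grow with the sample size removes the need for class bounds. Together, the two results show that under the subexponential form of the LPN assumption, the cost of reconstruction is exponential in a power of $1/\mu$. To our knowledge, this is the first separation between learning well-separated automata with and without restarts.

The lower bound rests on a mixture of $N$ product measures on $\{0,1\}^{N-1}$ that equals the uniform measure, although every coordinate separates all the components. The mixture hides the computation of a parity, and the parity in turn selects the next component. This circular dependence is resolved by simulating the source backwards in time. The upper bound rests on contexts of variable length and on deviation bounds normalized by their numbers of occurrences.

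Section~\ref{sec:results} introduces the algorithm and the hard machines and states the results. Section~\ref{sec:proofs} contains the proofs and Section~\ref{sec:discussion} a discussion. Appendix~A gives two inequalities used for the algorithm, and Appendix~B constructs the mixture.

\section{Notations and results}\label{sec:results}

Let $A$ be a finite alphabet with $|A|\ge2$. We write $|w|$ for the length of a word and $x_i^j$ for $(x_i,\dots,x_j)$. Logarithms are natural, and $D(\cdot\,;\cdot)$ is the Kullback--Leibler divergence.

\begin{definition}
A \emph{machine} consists of a finite set $\Q$ of states, a distribution $p(\cdot|q)$ on $A$ for each $q\in\Q$, and a successor $q\cdot a\in\Q$ for each pair $(q,a)$ with $p(a|q)>0$. These pairs are the \emph{edges}. The states, edges and successors form the \emph{graph} of the machine. Along a trajectory, $X_t$ has conditional law $p(\cdot|Q_t)$ given the past, and $Q_{t+1}=Q_t\cdot X_t$.
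\end{definition}

Only the symbols $X_t$ are observed. Let $P_q(w)$ be the probability that the output from $q$ begins with $w$. If it is positive, $q\cdot w$ denotes the state reached. A machine is an \emph{$\epsilon$-machine} if its graph is strongly connected and the functions $P_q$ are pairwise distinct.

\begin{definition}\label{def:class}
Let $\mu\in(0,1]$, let $\ell,H$ be positive integers, and put
$\|P-P'\|=\max_{1\le|v|\le\ell}|P(v)-P'(v)|$. The class $\M(\mu,\ell,H)$ consists of the machines such that
\begin{enumerate}
\item $\|P_q-P_{q'}\|\ge\mu$ for all distinct states $q,q'$;
\item from any state, any given edge is used within $H$ steps with probability at least $1/2$.
\end{enumerate}
\end{definition}

Every $\epsilon$-machine belongs to $\M(1/i,i,i)$ for all large $i$. The second condition only ensures that the trajectory shows the whole graph; periodic machines are allowed. Since $H$ steps use at most $H$ edges, it implies that there are at most $2H$ edges, and hence $|\Q|\le2H$.

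\subsection{The reconstruction algorithm}\label{sec:alg}

Given $\mu,\ell,H$ and $\alpha\in(0,1)$, set
\begin{gather*}
r=\frac{\mu}{16},\qquad \gamma=\frac1{8H},\qquad \beta=\frac{r\gamma}{40},\qquad B=\ell|A|,\qquad
J=\Big\lceil\frac4{\mu^2}\log\frac{8H\ell}{\beta\mu^2}\Big\rceil,\qquad L=J\ell,\\
\kappa=\log\frac{22H|A|^{2L}}{\alpha},\qquad \nu=\Big\lceil\frac{2\ell\kappa}{r^2}\Big\rceil,\qquad
T_0=\big\lceil (L/\beta)^3B^{2J+1}\kappa\big\rceil .
\end{gather*}
The input is $X_{1-L}^{T+\ell-1}$, with $T\ge T_0$. For $0\le|w|\le L$ and $1\le|v|\le\ell$, let
\[
C(w)=\sum_{t=1}^T\1\{X_{t-|w|}^{t-1}=w\},\qquad
C(w,v)=\sum_{t=1}^T\1\{X_{t-|w|}^{t-1}=w,\ X_t^{t+|v|-1}=v\}.
\]
In the following steps, a \emph{time} is an element of $\{1,\dots,T\}$.
\begin{enumerate}
\item For each time $t$, let $W_t$ be the longest suffix $w$ of $X_{t-L}^{t-1}$ with $C(w)\ge\nu$. Put $Z_t(v)=C(W_t,v)/C(W_t)$.
\item Call $t$ \emph{central} if $\|Z_{t'}-Z_t\|\le2r$ for at least $\gamma T/2$ times $t'$. Join two central times $t,t'$ if $\|Z_{t'}-Z_t\|\le8r$. The connected components are the estimated states.
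\item Draw an edge labelled $a$ from component $G$ to component $G'$ if at least $\gamma T/2$ times $t$ satisfy $t\in G$, $X_t=a$ and $t+1\in G'$.
\item Find a path $\hat Q_1,\dots,\hat Q_T$ labelled $X_1^{T-1}$ such that $t\in\hat Q_t$ for at least $3T/4$ times $t$. Let $\hat p(a|G)$ be the frequency of $X_t=a$ among the times $t>T/2$ with $\hat Q_t=G$.
\end{enumerate}
If the graph of Step 3 is not deterministic, or if Step 4 cannot be carried out, the output is arbitrary. Each $Z_t$ has at most $\ell T$ nonzero entries, and a path is determined by its first state. The running time is therefore polynomial in $T$, with an absolute exponent.

\subsection{A family of masked machines}\label{sec:hard}

Let $d\ge7$, $N=2^d$, $m=\lfloor(N-1)/d\rfloor$ and $k=md$, so that $N/2\le N-d\le k<N$. Let $\FF$ be the field with $N$ elements. A basis of $\FF$ over $\FF_2$ identifies $\{0,1\}^k$ with $\FF^m$, each group of $d$ consecutive bits being one coordinate. We write $\ip{s}{x}\in\FF$ for the standard bilinear form on $\FF^m$, $e_t$ for the $t$-th unit vector of $\{0,1\}^k$, and $x_{<t}$ for $x$ with its bits $t,\dots,k$ replaced by zeros.

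Lemma~\ref{lem:mask} in Appendix~B provides efficiently computable functions $\psi_1,\dots,\psi_k:\FF^2\to\mathbb R$ such that
\begin{gather}
N^{-4}\le|\psi_t(\theta,b)|\le4dN^{-3},\label{eq:size}\\
|\psi_t(\theta,b)-\psi_{t'}(\theta',b')|\ge N^{-8}\quad\text{if }(t,\theta,b)\ne(t',\theta',b'),\label{eq:sep}\\
\sum_{\theta\in\FF}\ \prod_{t\in I}\psi_t(\theta,b_t)=0\quad\text{for all nonempty }I\subset\{1,\dots,k\}\text{ and all }(b_t)\in\FF^I.\label{eq:mask}
\end{gather}

For $s\in\FF^m\setminus\{0\}$, we define a machine $M_s$ on $A=\{0,1\}$. Its states are the triples $(t,\theta,b)$ with $1\le t\le k$, $\theta\in\FF$ and $b\in\{\ip{s}{x_{<t}}:x\in\{0,1\}^k\}$. Its transitions are
\[
p(a|t,\theta,b)=\frac{1+(-1)^a\psi_t(\theta,b)}2,\qquad
(t,\theta,b)\cdot a=\begin{cases}(t+1,\ \theta,\ b+a\ip{s}{e_t})&\text{if }t<k,\\ (1,\ b+a\ip{s}{e_k},\ 0)&\text{if }t=k.\end{cases}
\]
Thus the machine emits blocks $x$ of $k$ bits. During a block, the register $b$ accumulates $\ip{s}{x}$, and this value becomes the index $\theta$ for the next block. We put $\mu_N=N^{-8}/2$.

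\subsection{Results}

We begin with the guarantee for the algorithm.

\begin{theorem}\label{th:upper}
Let $M\in\M(\mu,\ell,H)$, $\alpha\in(0,1)$ and $T\ge T_0$. For any initial state, with probability at least $1-\alpha$, the algorithm returns the graph of $M$ up to a renaming of the states, and
\[
\max_{q,a}|\hat p(a|q)-p(a|q)|\le2\sqrt{H\log(8H/\alpha)/T}.
\]
Moreover, for an absolute constant $C_0$,
\[
T_0\le\exp\Big(\frac{C_0}{\mu^2}\,\log(\ell|A|)\,\log\frac{2\ell H}{\mu}\Big)\log\frac2\alpha .
\]
\end{theorem}

The parameters need not be known for consistency.

\begin{theorem}\label{th:cons}
There is an estimator, computable from $X_1^n$ in time polynomial in $n$, with the following property. For every $\epsilon$-machine on $A$ and every initial state, almost surely, it returns the correct graph for all large $n$, and $\max_{q,a}|\hat p(a|q)-p(a|q)|=O(\sqrt{\log n/n})$.
\end{theorem}

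We next show that the exponential dependence on $1/\mu$ in Theorem~\ref{th:upper} cannot be removed. The hard instances satisfy all the regularity conditions above with polynomial constants.

\begin{prop}\label{prop:regular}
The machine $M_s$ belongs to $\M(\mu_N,1,9N^3)$. It has at most $N^3$ states, each of stationary probability at least $1/(2N^3)$. Its transition probabilities lie in $[1/3,2/3]$, and its entropy rate is at most $\log2-\mu_N$.
\end{prop}

Fix $\eta\in(0,1/2)$. An \emph{LPN oracle} of dimension $k$ and secret $\sigma\in\{0,1\}^k$ returns independent pairs $(U,Y)$, where $U$ is uniform on $\{0,1\}^k$, $Y\in\{-1,1\}$ and $\E[Y|U]=(1-2\eta)(-1)^{\sigma\cdot U}$. The \emph{null oracle} returns uniform pairs. Let $\chi(z)=(-1)^{\operatorname{Tr}z}$, where $\operatorname{Tr}:\FF\to\FF_2$ is the trace. Each $\sigma$ corresponds to a unique $s\in\FF^m$ with $(-1)^{\sigma\cdot x}=\chi(\ip sx)$ for all $x$, and we identify the two.

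\begin{theorem}\label{th:sim}
Suppose that $e^{4d/N}-1\le(1-2\eta)/2$. There is a randomized algorithm which, given $T$ and an oracle of dimension $k$, outputs $T$ bits in time polynomial in $N$ and $T$. Up to an error $2^{-N}$ in total variation, these bits are
\begin{enumerate}
\item a stationary trajectory of $M_s$, if the oracle is an LPN oracle with secret $s\ne0$;
\item independent and uniform, if it is the null oracle.
\end{enumerate}
\end{theorem}

To draw conclusions about running times, we use the following hypotheses. The \emph{advantage} of an algorithm is the difference between its probabilities of accepting an LPN oracle with a uniform secret and the null oracle.

\begin{assumption}\label{ass:poly}
For some $\eta\in(0,1/2)$, no randomized algorithm running in time polynomial in the dimension $k$ has advantage $k^{-O(1)}$ for all large $k$.
\end{assumption}

\begin{assumption}\label{ass:subexp}
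For some $\eta\in(0,1/2)$ and $c\in(0,1)$, the same holds for algorithms running in time $2^{k^c}$.
\end{assumption}

These are the standard polynomial and subexponential LPN assumptions \cite{BFKL}. The algorithm of Blum, Kalai and Wasserman \cite{BKW} takes time $2^{O(k/\log k)}$.

\begin{theorem}\label{th:lower}
Consider algorithms that are given $\mu,H,\delta$ and access to a stationary trajectory of a binary machine in $\M(\mu,1,H)$ whose transition probabilities lie in $[1/3,2/3]$. Under Assumption~\ref{ass:poly}, none of the following tasks can be performed for all such machines in time polynomial in $H$, $1/\mu$ and $1/\delta$:
\begin{enumerate}
\item[(a)] decide, with probability at least $2/3$, whether the machine has more than one state;
\item[(b)] output, with probability at least $1/2$, a hidden Markov model $\hat P$ with rational parameters such that $\liminf_t t^{-1}D(P^t;\hat P^t)\le\delta$, where $P^t$ and $\hat P^t$ are the laws of the first $t$ symbols under the source and the model;
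\item[(c)] for some horizon $T=T(\mu,H,\delta)$, announce a distribution $\hat p_t$ before reading each $X_t$, $t\le T$, so that $T^{-1}\sum_{t\le T}\E\,D(p(\cdot|Q_t);\hat p_t)\le\delta$.
\end{enumerate}
Under Assumption~\ref{ass:subexp}, none of them can be performed in time $\exp\big(\mu^{-c/9}\log^{c'}(2H/\delta)\big)$, for any constant $c'$.
\end{theorem}

\begin{rem}\label{rem:start}
Part (b) remains true if the trajectory starts from a designated initial state, as in \cite{CT}. Thus the difficulty comes from the absence of repeated restarts.
\end{rem}

Finally, we state a bound that needs no complexity assumption. It is formulated in the statistical query model \cite{Ke}, which describes methods that access the source only through approximate expectations of functions of a block.

\begin{theorem}\label{th:sq}
Let $T\le2N^3$. Suppose that an algorithm adaptively chooses at most $R$ functions $\phi:\{0,1\}^T\to[-1,1]$ and receives, for each, an arbitrary value within $\tau$ of the stationary expectation $\E\phi(X_1^T)$. If it accepts every $M_s$ and rejects the fair coin, each with probability at least $2/3$, then
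\[
R\ge\tau^2\,2^{N-2d}/3 .
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:upper}}\label{sec:pfupper}

The bound on $T_0$ follows from the definitions, since $J=O(\mu^{-2}\log(2\ell H/\mu))$. As $Je^{-J\mu^2/4}\le2/\mu^2$, the choice of $J$ also gives
\begin{equation}\label{eq:J}
4He^{-J\mu^2/2}\le\beta/L .
\end{equation}
Let $\F_t$ be generated by $Q_{1-L}$ and $X_{1-L}^t$, so that $Q_t$ is $\F_{t-1}$-measurable.

Call a word $w$ of length at most $L$ \emph{informative} if $|w|=L$ or $\max_qP_q(w)\le B^{-2J}$. If $\max_qP_q(w)>0$, fix a maximizer $q^*$ and put $f(w)=q^*\cdot w$. These notions are used only in the analysis. For an informative word $w$ occurring in the sample, let $e(w)$ be the number of times $t$ with $X_{t-|w|}^{t-1}=w$ and $Q_t\ne f(w)$. Consider three events:
\begin{itemize}
\item[$E_1$:] for all $w$ with $C(w)\ge\nu$ and all $v$,
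\[
\Big|C(w,v)-\sum_{t=1}^T\1\{X_{t-|w|}^{t-1}=w\}P_{Q_t}(v)\Big|\le\frac r2\,C(w);
\]
\item[$E_2$:] $\sum_we(w)\le2\beta T$;
\item[$E_3$:] every edge is used at $\gamma T$ or more times $t$ with $T/2<t<T$.
\end{itemize}

For $E_1$, apply Lemma~\ref{lem:dev} with $j=\ell$ and $\varepsilon=r/4$ to each of the at most $4|A|^{L+\ell}$ pairs $(w,v)$. The resulting bound $rC(w)/4+\ell\kappa/(2r)$ is at most $rC(w)/2$ when $C(w)\ge\nu$. Hence $\P(E_1^c)\le8|A|^{L+\ell}e^{-\kappa}$.

For $E_2$, let
\[
Y_t=\frac1L\sum_{i=1}^L\1\{X_{t-i}^{t-1}\text{ is informative and }f(X_{t-i}^{t-1})\ne Q_t\}.
\]
The empty word is not informative, so $\sum_we(w)=L\sum_{t=1}^TY_t$. Lemma~\ref{lem:decode} and \eqref{eq:J} give $\E[Y_t|\F_{t-L-1}]\le\beta/L$. Apply Lemma~\ref{lem:dev}, with indices shifted by $L$, with $j=L$ and $\varepsilon=\beta/(2L)$. Outside an event of probability $e^{-\kappa}$,
\[
\sum_we(w)\le\frac32\beta T+\frac{L^3\kappa}{4\beta}\le2\beta T .
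\]

For $E_3$, fix an edge and, for $T/2<t\le T-H$, let $Y_t$ indicate that it is used at one of the times $t,\dots,t+H-1$. Then $\E[Y_t|\F_{t-1}]\ge1/2$. By Lemma~\ref{lem:dev} with $j=H$ and $\varepsilon=1/8$, outside an event of probability $e^{-\kappa}$,
\[
\sum_tY_t\ge\tfrac38(T/2-H)-H\kappa\ge T/8,
\]
since $T\ge16H(\kappa+1)$. Each use is counted at most $H$ times, so $\P(E_3^c)\le2He^{-\kappa}$.

The three failure probabilities sum to at most $11H|A|^{2L}e^{-\kappa}=\alpha/2$. We now work on $E_1\cap E_2\cap E_3$.

Call a time $t$ \emph{good} if $W_t$ is informative, $f(W_t)=Q_t$ and $e(W_t)\le rC(W_t)/2$. At a good time, the average of $P_{Q_{t'}}$ over the occurrences $t'$ of $W_t$ is within $r/2$ of $P_{Q_t}$. By $E_1$,
\begin{equation}\label{eq:good}
\|Z_t-P_{Q_t}\|\le r .
\end{equation}

We count the other times. There are at most $|\Q|B^{2J}$ non-informative words of each length $0,\dots,L-1$. If $W_t$ is one of them, its one-symbol extension into the past at time $t$ has count less than $\nu$. Using $\nu\le3\ell\kappa/r^2$ and $r=320H\beta$, the number of such times is at most
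\[
\nu|A|\cdot2HLB^{2J}\le LB^{2J+1}\kappa/\beta^2\le\beta T .
\]
By $E_2$, at most $2\beta T$ times have $W_t$ informative and $f(W_t)\ne Q_t$. A word $w$ equals $W_t$ at no more than $C(w)$ times, so at most $(2/r)\sum_we(w)\le4\beta T/r$ times have $W_t$ informative and $e(W_t)>rC(W_t)/2$. Altogether, at most $5\beta T/r=\gamma T/8$ times are not good.

By $E_3$, each state is occupied at $7\gamma T/8$ or more good times. By \eqref{eq:good}, all good times are therefore central. Conversely, if $t$ is central, then $Z_t$ is within $2r$ of $Z_{t'}$ for some good $t'$, and hence within $3r$ of some $P_q$. Two such vectors are at distance at most $6r$ if they are near the same state, and at least $\mu-6r=10r$ otherwise. Thus the components in Step~2 correspond bijectively to the states, and each good time $t$ lies in the component of $Q_t$.

For all but $\gamma T/4$ times $t<T$, both $t$ and $t+1$ are good. In Step~3, a true edge therefore has count at least $3\gamma T/4$, and any other triple has count at most $\gamma T/4$. The graph is recovered.

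The true path satisfies the requirement of Step~4. Any path satisfying it agrees with the true one at $3T/4-\gamma T/8>(T+1)/2$ or more times, and hence at some time $t\le T/2$. The two paths coincide from then on. Thus $\hat p(a|q)$ is the frequency of $a$ among the times $t>T/2$ with $Q_t=q$, and there are at least $\gamma T$ such times.

Finally, apply Lemma~\ref{lem:dev} to each edge with $j=1$, with $\kappa'=\log(8H/\alpha)$ in place of $\kappa$, and with $\varepsilon=\sqrt{H\kappa'/T}$. Outside a further event of probability $4He^{-\kappa'}=\alpha/2$, all these frequencies have error at most $\varepsilon+\kappa'/(8\varepsilon\gamma T)=2\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{th:cons}}

Given $n$ symbols, let $i$ be the largest integer for which the parameters $(\mu,\ell,H,\alpha)=(1/i,i,i,n^{-2})$ satisfy $T_0+L+\ell-1\le n$. The output is arbitrary if there is none. Otherwise, run the algorithm with $T=n-L-\ell+1\ge n/2$.

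For fixed $i$ we have $T_0=O(\log n)$, so $i\to\infty$ and the machine belongs to $\M(1/i,i,i)$ for all large $n$. By Section~\ref{sec:pfupper}, outside an event of probability $n^{-2}$, the graph is correct and $\hat p$ consists of the frequencies along the true states at the times $t>T/2$.

Fix $H_0$ for which the second condition of Definition~\ref{def:class} holds. For $i\ge H_0$, the argument for $E_3$ and the last paragraph of Section~\ref{sec:pfupper} apply with $H_0$ in place of $H$. They bound the error of these frequencies by $2\sqrt{H_0\log(8H_0n^2)/T}$, outside an event of probability $n^{-2}$. The Borel--Cantelli lemma concludes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:regular}}

The number of states is at most $kN^2\le N^3$. The range of the probabilities follows from \eqref{eq:size}, and the separation from \eqref{eq:sep}.

From $(1,\theta,0)$, the machine emits the block $x$ with probability $2^{-k}F_s(\theta,x)$, where
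\[
F_s(\theta,x)=\prod_{t=1}^k\Big(1+(-1)^{x_t}\psi_t\big(\theta,\ip{s}{x_{<t}}\big)\Big),
\]
and it then arrives at $(1,\ip sx,0)$. Expanding the product and using \eqref{eq:mask} and \eqref{eq:size}, we get, for every $x$,
\begin{equation}\label{eq:F}
\frac1N\sum_{\theta\in\FF}F_s(\theta,x)=1,\qquad
\max_\theta|F_s(\theta,x)-1|\le e^{4d/N^2}-1\le\frac{5d}{N^2}\le\frac14 .
\end{equation}

Since $s\ne0$, the value $\ip sx$ is uniform when $x$ is uniform. Hence one block leads from $(1,\theta',0)$ to any given $(1,\theta,0)$ with probability at least $3/(4N)$. The map $x\mapsto\ip s{x_{<t}}$ is $\FF_2$-linear with at most $N$ values. So the next block visits a given state $(t,\theta,b)$ with probability at least $3/(4N)$, and uses a given edge from it with probability at least $3/(8N)$. Each pair of blocks therefore uses a given edge with conditional probability at least $1/(4N^2)$. Within $k+8kN^2\le9N^3$ steps, the edge is used with probability at least $1-e^{-1}$.

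If $\theta$ is uniform at the start of a block, then \eqref{eq:F} shows that the block is uniform, and so is the next $\theta$. The stationary process is consequently obtained by starting at $(1,\theta,0)$ with $\theta$ uniform and deleting an independent uniform number of initial symbols between $0$ and $k-1$. Each state has stationary probability at least $3/(4kN^2)\ge1/(2N^3)$.

By Pinsker's inequality and \eqref{eq:size}, each $p(\cdot|q)$ has entropy at most $\log2-N^{-8}/2$. Since $Q_1$ and the symbols determine all later states, the entropy of $X_1^t$ is at most $\log|\Q|+t(\log2-\mu_N)$. \qed

\subsection{Proof of Theorem~\ref{th:sim}}

Put $\rho=1-2\eta$ and $K=\lceil T/k\rceil+1$. Generate the initial index as $\theta=\ip s{x^0}$, where $x^0$ is an auxiliary uniform block. The joint law of $x^0$ and the first $K$ emitted blocks then has density
\begin{equation}\label{eq:G}
G_s(x^0,\dots,x^K)=\prod_{j=1}^KF_s\big(\ip s{x^{j-1}},x^j\big)
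\end{equation}
with respect to the uniform law. It suffices to sample from this density: deleting $x^0$ and a uniform number of further symbols between $0$ and $k-1$ gives the stationary trajectory.

By \eqref{eq:F}, for each fixed $x$, the function $x'\mapsto F_s(\ip s{x'},x)$ is a probability density with respect to the uniform law. We can therefore sample \eqref{eq:G} backwards. We draw $x^K$ uniformly and then, for $j=K,\dots,1$, draw $x^{j-1}$ with density $F_s(\ip s\cdot,x^j)$. We show how to perform one such step, for a given $x=x^j$, without knowing $s$.

Write $\psi_t(\theta,b)=\sum_{g,h\in\FF}\hat\psi_t(g,h)\chi(g\theta+hb)$. The coefficients are real. By the Cauchy--Schwarz inequality, Parseval's identity and \eqref{eq:size},
\[
\sum_{g,h}|\hat\psi_t(g,h)|\le N\max|\psi_t|\le4d/N^2 .
\]
Let $\omega$ range over the choices of a nonempty set $I\subset\{1,\dots,k\}$ and of pairs $(g_t,h_t)\in\FF^2$ for $t\in I$. Define
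\[
c_\omega=\prod_{t\in I}(-1)^{x_t}\hat\psi_t(g_t,h_t),\qquad
g_\omega=\sum_{t\in I}g_t\in\FF,\qquad
z_\omega=\sum_{t\in I}h_t\,x_{<t}\in\FF^m .
\]
None of these quantities depends on $s$, and
\[
\sum_\omega|c_\omega|\le(1+4d/N^2)^k-1\le e^{4d/N}-1\le\rho/2 .
\]
Expanding the product that defines $F_s$ gives
\[
F_s(\theta,x)=1+\sum_\omega c_\omega\,\chi\big(g_\omega\theta+\ip s{z_\omega}\big).
\]
Averaging over $\theta$ and using \eqref{eq:F} shows that the terms with $g_\omega=0$ sum to zero. Hence
\begin{equation}\label{eq:expand}
F_s(\ip s{x'},x)=1+\sum_{\omega:\,g_\omega\ne0}c_\omega\,\chi\big(\ip s{g_\omega x'+z_\omega}\big).
\end{equation}

Select each $\omega$ with probability $|c_\omega|/\rho$, and select nothing with the remaining probability. If nothing is selected, or if $g_\omega=0$, draw $x'$ uniformly. Otherwise, call the oracle until it returns a pair $(U,Y)$ with $Y=\operatorname{sgn}c_\omega$, and set
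\[
x'=g_\omega^{-1}(U-z_\omega).
\]
This change of variable, which absorbs a known linear function of the secret into a sample, is the device used for key-dependent encryption in \cite{ACPS}.

For an LPN oracle with $s\ne0$, the label $Y$ is uniform, and given $Y=y$ the vector $U$ has density $1+y\rho\,\chi(\ip s\cdot)$. Given a selected $\omega$ with $g_\omega\neq0$, the vector $x'$ therefore has density
\[
1+\operatorname{sgn}(c_\omega)\,\rho\,\chi\big(\ip s{g_\omega x'+z_\omega}\big).
\]
Averaging over the selection gives exactly \eqref{eq:expand}. For the null oracle, $x'$ is uniform whatever $x$ and $\omega$ are, so the output is uniform.

It remains to check the running time. The weights $|c_\omega|$ form a product measure over $t=1,\dots,k$, each factor having $N^2+1$ choices, restricted to $I\ne\emptyset$. One can sample it in polynomial time by first drawing $\min I$ and then the later factors independently.

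Rounding all $\hat\psi_t(g,h)$ to $i$ binary places changes the coefficients $c_\omega$ by $O(N^32^{-i})$ in $\ell^1$ norm. For $i$ a sufficiently large multiple of $N+\log T$, their absolute sum stays below $\rho$, and the total error over the $K$ steps is at most $2^{-N-1}$. Implementing the random choices to the same order of precision, and stopping each sequence of oracle calls after $O(N+\log T)$ attempts, adds at most $2^{-N-1}$. \qed

\subsection{Proof of Theorem~\ref{th:lower} and Remark~\ref{rem:start}}

Take $\mu=\mu_N$, $H=9N^3$ and $\delta=\mu/4$. By Proposition~\ref{prop:regular}, an algorithm for any of the three tasks applies to every $M_s$. We turn it into a test that distinguishes $M_s$ from the fair coin with advantage $N^{-O(1)}$, in time polynomial in $N$ and in its own time bound. On any input, the algorithm is stopped at that bound.

For (a), the algorithm is already such a test, since the fair coin is a one-state machine in the class.

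For (b), let $\hat n$ be the number of states of the output model, and let $T'=\lceil4(N+\log\hat n)/\mu\rceil$. Let $\bar P$ be the law of $T'$ symbols of this model started from a uniform state. Take an independent trajectory $X_1^{T'}$ of the source, and accept if
\[
V:=\log\big(2^{T'}\bar P(X_1^{T'})\big)>T'\mu/4 .
\]
The forward algorithm computes $\bar P(X_1^{T'})$ in polynomial time. An invalid output is rejected. For the fair coin, $\E e^V=1$, so the test accepts with probability at most $e^{-N}$.

Now suppose that the source is $M_s$ and that the output satisfies (b). Under $\hat P$, the conditional probability of any block $x$ of length $T'$ given the past is at most $\hat n\bar P(x)$. Cutting a long trajectory into such blocks and using stationarity, we obtain
\[
\frac{\E[-\log\bar P(X_1^{T'})]-\log\hat n}{T'}
\le\liminf_{t}\frac{\E[-\log\hat P^t(X_1^t)]}{t}\le\log2-\mu+\delta .
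\]
Thus $\E V\ge T'\mu/2$. Since $V\le T'$, it follows that $\P(V>T'\mu/4)\ge\mu/4$. The advantage is at least $\mu/8-e^{-N}$.

If the algorithm is only guaranteed to work from one initial state, a stationary trajectory starts there with probability at least $1/(2N^3)$. The advantage is then at least $\mu/(16N^3)-e^{-N}$, which gives Remark~\ref{rem:start}.

For (c), draw $t$ uniformly in $\{1,\dots,T\}$, draw a symbol from $\hat p_t$, and accept if it equals $X_t$. For the fair coin, this has probability $1/2$. For $M_s$, put $y=p(0|Q_t)-p(1|Q_t)$ and $\hat y=\hat p_t(0)-\hat p_t(1)$. The acceptance probability is $(1+\E[y\hat y])/2$. We have $y^2\ge2\mu$ by \eqref{eq:size}, and $\E(y-\hat y)^2\le2\delta$ by Pinsker's inequality. Hence
\[
\E[y\hat y]\ge\tfrac12\,\E\big[y^2-(y-\hat y)^2\big]\ge3\mu/4 ,
\]
and the advantage is at least $3\mu/8$.

Finally, consider an oracle of any large dimension $k'$. Choose the least $d$ with $k\ge k'$; then $N\le4k'$. Extend the secret by $k-k'$ uniform bits of our own, append uniform bits to each $U$, and multiply $Y$ by the corresponding parity. This turns either oracle into the one of dimension $k$. Supply the trajectories for the test by Theorem~\ref{th:sim}. The simulation errors and the case $s=0$ cost $O(2^{-k})$, so the advantage remains $N^{-O(1)}$.

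A polynomial time bound then contradicts Assumption~\ref{ass:poly}. The second time bound of the theorem gives a total time $\exp\big(O(N^{8c/9}\log^{c'}N)\big)$, which is below $2^{(k')^c}$ for large $k'$ and contradicts Assumption~\ref{ass:subexp}. \qed

\subsection{Proof of Theorem~\ref{th:sq}}

We use the orthogonality method of \cite{BFJ}. Let $\mathcal S$ be the set of $s\in\FF^m$ with first coordinate $1$. It has $2^{k-d}\ge2^{N-2d}$ elements, any two of which are linearly independent over $\FF$. Let $G_s$ be the density \eqref{eq:G} with $K=\lceil T/k\rceil+1\le5N^2$, and let $\E_0$ denote expectation for uniform bits.

For distinct $s,s'\in\mathcal S$ and uniform $x^0$, the pair $(\ip s{x^0},\ip{s'}{x^0})$ is uniform on $\FF^2$. By \eqref{eq:F}, integrating $G_sG_{s'}$ over $x^0$ removes the two factors with $j=1$. Integrating in turn over $x^1,x^2,\dots$ gives $\E_0[G_sG_{s'}]=1$.

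Also by \eqref{eq:F}, the average of $F_s(\theta,x)^2$ over $\theta$ is at most $1+25d^2/N^4$. The same order of integration gives
\[
\E_0[G_s^2]\le(1+25d^2/N^4)^K\le e^{125d^2/N^2}<2 .
\]
The functions $G_s-1$, $s\in\mathcal S$, are therefore orthogonal and have norm at most one.

For a query $\phi$, let $\bar\phi$ be its average over the $k$ windows of length $T$ that begin in the block $x^1$. The stationary expectation of $\phi$ under $M_s$ is $\E_0[\bar\phi G_s]$. By Bessel's inequality,
\[
\sum_{s\in\mathcal S}\big(\E_0[\bar\phi G_s]-\E_0\phi\big)^2\le1 .
\]
So $\E_0\phi$ is an admissible answer for all but at most $\tau^{-2}$ elements of $\mathcal S$.

Answer each query by $\E_0\phi$ whenever this is admissible. For a uniform $s\in\mathcal S$, the run on $M_s$ then coincides with the run on the fair coin with probability at least $1-R\tau^{-2}/|\mathcal S|$. The acceptance probabilities differ by at least $1/3$, so $R\ge\tau^2|\mathcal S|/3$. \qed

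\section{Discussion}\label{sec:discussion}

Theorems~\ref{th:upper} and~\ref{th:cons} give convergence rates and an estimator that needs no class bounds. Theorem~\ref{th:lower} answers the algorithmic question of \cite{Wi} negatively, if practical is taken to mean polynomial in the class parameters. The negative answer holds for a separation horizon of one symbol, and is conditional on the hardness of LPN.

Restarts change the complexity for the same machines. Let $M_s$ stop with probability $1/H$ at each step, where $H=9N^3$, and restart it from a fixed state. This gives an automaton with expected word length at most $H$, in which any two states give probabilities differing by at least $\mu_N/(2H)$ to a one-symbol word. The algorithm of \cite{CT} learns it in polynomial time. With a restart the first index $\theta$ is fixed, so the averaging in \eqref{eq:mask} no longer conceals the register.

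The obstruction is computational. The test used for part (b) of Theorem~\ref{th:lower}, applied to all of the fewer than $2^k$ machines $M_s$ and repeated $O(1/\mu_N)$ times, detects the source from polynomially many symbols. It is also necessary that $\delta$ be small in part (c): for fixed $\delta$, a window of length $O(\delta^{-1}\log|\Q|)$ suffices to predict any hidden Markov source \cite{SKLV}.

Two quantitative questions remain. We have not determined the optimal power of $1/\mu$ in the exponent, which lies between $c/9$ and $2$ under Assumption~\ref{ass:subexp}. Nor do we know whether, for fixed $\mu$, the quasi-polynomial bound of Theorem~\ref{th:upper} can be made polynomial.

\section*{Appendix A: Deviation and decoding inequalities}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}

Exponential martingales normalized by the number of occurrences of a context give deviation bounds that require no mixing; see Csisz\'ar \cite{Cs} and Garivier and Leonardi \cite{GL}. We need a version for overlapping words, which follows by combining this technique with Hoeffding's averaging argument \cite{Ho}.

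\begin{lemma}\label{lem:dev}
Let $(\F_t)$ be a filtration and $j\ge1$. For $t$ in a finite set of integers, let $\xi_t\in\{0,1\}$ be $\F_{t-1}$-measurable and let $Y_t\in[0,1]$ be $\F_{t+j-1}$-measurable. Put
\[
C=\sum_t\xi_t,\qquad S=\sum_t\xi_t\big(Y_t-\E[Y_t|\F_{t-1}]\big).
\]
For all $\varepsilon,\kappa>0$, each of the two events $\{\pm S\ge\varepsilon C+j\kappa/(8\varepsilon)\}$ has probability at most $e^{-\kappa}$.
\end{lemma}

\begin{proof}
Let $S_i$ and $C_i$ be the sums restricted to $t\equiv i\pmod j$. Within one residue class, each term is $\F_{t-1}$-measurable for every later index $t$ of the class. Hoeffding's lemma and successive conditioning give $\E\exp(8\varepsilon S_i-8\varepsilon^2C_i)\le1$. By convexity,
\[
\E\exp\Big(\frac{8\varepsilon}j(S-\varepsilon C)\Big)\le\frac1j\sum_{i=1}^j\E\exp\big(8\varepsilon(S_i-\varepsilon C_i)\big)\le1 .
\]
Markov's inequality gives one bound. Replacing $Y_t$ by $1-Y_t$ gives the other.
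\end{proof}

The probability of misidentifying the state from a window of fixed length is known to decay exponentially \cite{TC}, uniformly over separated classes \cite[Lemma 24]{Wi}. The next lemma also covers shorter words of small probability. This is what puts $\log(\ell|A|)$, rather than $\ell\log|A|$, in the exponent of Theorem~\ref{th:upper}. Informative words and the map $f$ are as in Section~\ref{sec:pfupper}.

\begin{lemma}\label{lem:decode}
Let $M\in\M(\mu,\ell,H)$. For every state $q$ and every $1\le i\le L$,
\[
\P\big(X_1^i\text{ is informative and }f(X_1^i)\ne Q_{i+1}\ \big|\ Q_1=q\big)\le2|\Q|e^{-J\mu^2/2}.
\]
\end{lemma}

\begin{proof}
For $q'\ne q$, let $\mathcal W$ be the set of informative words $w$ of length $i$ with $P_{q'}(w)\ge P_q(w)>0$ and $q'\cdot w\ne q\cdot w$. By a union bound over $q'$, it suffices to prove $\sum_{w\in\mathcal W}P_q(w)\le2e^{-J\mu^2/2}$.

For each pair of distinct states $(q_1,q_2)$, fix a word $v$ with $1\le|v|\le\ell$ and $|P_{q_1}(v)-P_{q_2}(v)|\ge\mu$. Let $\mathcal D(q_1,q_2)$ consist of $v$ and all words $v_1^{j-1}a$ with $1\le j\le|v|$ and $a\ne v_j$. This is a complete prefix code with at most $B$ words. The functions $P_{q_1}$ and $P_{q_2}$ are probability distributions on it, at total variation distance at least $\mu$. The standard inequality between Hellinger affinity and total variation gives
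\begin{equation}\label{eq:aff}
\sum_{z\in\mathcal D(q_1,q_2)}\sqrt{P_{q_1}(z)P_{q_2}(z)}\le\sqrt{1-\mu^2}\le e^{-\mu^2/2}.
\end{equation}

Parse $w\in\mathcal W$ from left to right. When a prefix $w'$ has been parsed, take the next piece from $\mathcal D(q\cdot w',q'\cdot w')$. These two states are distinct, because $q\cdot w\ne q'\cdot w$.

First consider the words with at least $J$ complete pieces. Bound $P_q(w)$ by $\sqrt{P_q(w)P_{q'}(w)}$. The sum over what follows the first $J$ pieces contributes a factor at most one, by the Cauchy--Schwarz inequality. Summing over these pieces in reverse order and using \eqref{eq:aff} gives a total of at most $e^{-J\mu^2/2}$.

Any other word consists of fewer than $J$ complete pieces followed by a proper prefix of the current separating word. Its length is less than $L$, so, being informative, it satisfies $P_q(w)\le B^{-2J}$. Since $i$ is fixed, the word is determined by its complete pieces, and there are at most $\sum_{j<J}B^j\le B^J$ possibilities. These words contribute at most $B^{-J}\le2^{-J}\le e^{-J\mu^2/2}$.
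\end{proof}

\section*{Appendix B: Separated mixtures with vanishing moments}
\renewcommand{\thesection}{B}
\setcounter{equation}{0}

Mixtures of product measures that match moments of the uniform law were used for lower bounds by Chen and Moitra \cite{CM}. Non-identifiable mixtures with separated coordinates were given by Tahmasebi, Motahari and Maddah-Ali \cite{TMM}. Here we need all nonconstant multilinear moments to vanish for equal mixture weights, with polynomial separation. Both properties come from the critical points of a polynomial.

\begin{lemma}\label{lem:mask}
For $d\ge7$, there are functions $\psi_1,\dots,\psi_k$ satisfying \eqref{eq:size}, \eqref{eq:sep} and \eqref{eq:mask}. Their values can be computed to $i$ binary places in time polynomial in $N$ and $i$.
\end{lemma}

\begin{proof}
Number the elements of $\FF$ from $1$ to $N$. In this proof, arithmetic with $\theta$ is real arithmetic with these numbers. For $1\le t\le k\le N-1$, the derivative of $\prod_{\theta=1}^N(z-\theta)$ has exactly one zero $\zeta_t$ in $(t,t+1)$. Put
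\[
u_t(\theta)=\frac1{\theta-\zeta_t}.
\]
Taking the logarithmic derivative of the polynomial shows that $\sum_\theta u_t(\theta)=0$. The points $\zeta_t$ are distinct, so for nonempty $I$ the partial fraction decomposition gives
\[
\prod_{t\in I}u_t(\theta)=\sum_{t\in I}\frac{u_t(\theta)}{\prod_{t'\in I\setminus\{t\}}(\zeta_t-\zeta_{t'})}.
\]
Consequently,
\begin{equation}\label{eq:u}
\sum_{\theta=1}^N\ \prod_{t\in I}u_t(\theta)=0 .
\end{equation}

The positive and negative terms of $\sum_\theta u_t(\theta)$ have the same total absolute value. On one side of $\zeta_t$, the nearest integer is at distance at least $1/2$. This total is therefore at most $\sum_{j=0}^{N-2}(j+1/2)^{-1}\le2+\log N\le d$. Hence
\[
1/N<|u_t(\theta)|\le d,\qquad
|u_t(\theta)-u_t(\theta')|=|\theta-\theta'|\,|u_t(\theta)u_t(\theta')|\ge N^{-2}\quad(\theta\ne\theta').
\]

We now choose, one pair $(t,b)$ at a time, factors $\lambda_{t,b}$ in the grid
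\[
\{1+3jN^{-4}:0\le j<N^4\}\subset[1,4],
\]
so that all the values $\lambda_{t,b}u_t(\theta)$ are at mutual distance at least $N^{-5}$. For values with the same $(t,b)$, this follows from the last estimate. For fixed $\theta$, as $\lambda$ ranges over the grid, $\lambda u_t(\theta)$ moves in steps larger than $3N^{-5}$. So at most one candidate brings it within $\frac32N^{-5}$ of a given earlier value. There are $N$ choices of $\theta$ and at most $kN^2$ earlier values, which exclude fewer than $N^4$ candidates in total. Some candidate therefore keeps a distance larger than $\frac32N^{-5}$ from all earlier values. Approximating the $\zeta_t$ by bisection, we can find in polynomial time a candidate that keeps a distance at least $N^{-5}$.

Set $\psi_t(\theta,b)=N^{-3}\lambda_{t,b}\,u_t(\theta)$. Then \eqref{eq:size} and \eqref{eq:sep} hold by construction. Since $\lambda_{t,b}$ does not depend on $\theta$, \eqref{eq:mask} follows from \eqref{eq:u}. Further bisection gives any required precision.
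\end{proof}

\end{document}
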